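\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title[Projective planes and scalar curvature]{Projective planes, mod 2 cycles, and scalar curvature in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed connected Riemannian manifold of dimension $n \geq 3$, with scalar curvature $R_g$. We write $\A(X,g)$ for the infimum of the areas of embedded $\pi_1$-injective projective planes in $X$. Given classes $y \in H^2(X;\Z_2)$ and $w \in H^1(X;\Z_2)$, we put
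\begin{align*}
\A_y(X,g) &= \inf \{\area(\Sigma,g): \text{$\Sigma$ is a closed embedded surface, } y(\Sigma) \neq 0\}, \\
\sys_w(X,g) &= \inf \{L(\gamma): \text{$\gamma$ is a loop, } w(\gamma) \neq 0\}.
\end{align*}
The number $\A_y$ does not change if we admit all piecewise smooth mod $2$ cycles, because their singularities can be resolved at an arbitrarily small cost in area.

Bray, Brendle, Eichmair, and Neves \cite{BBEN} showed that $\A \, \inf R_g \leq 12\pi$ on every three-manifold which contains an embedded projective plane, with equality only for the round $\RP^3$. They deduced that $\sys^2 \, \inf R_g \leq 6\pi^2$. Our first result gives these two constants in every dimension, and it does not require a projective plane.

\begin{theorem}
\label{theorem.1}
Let $X$ be oriented, and let $\Phi: X \to B$ be a smooth map to a closed connected $(n-3)$-manifold of non-positive sectional curvature. Suppose that $y \cup \Phi^*\beta \neq 0$, where $\beta$ generates $H^{n-3}(B;\Z_2)$. Then
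\begin{equation}
\label{area.bound}
\A_y(X,g) \, \inf_X R_g \leq 12\pi.
\end{equation}
If, in addition, $y = w \cup w$, then
\begin{equation}
\label{length.bound}
\sys_w(X,g)^2 \, \inf_X R_g \leq 6\pi^2.
\end{equation}
\end{theorem}

For $n=3$, the manifold $B$ is a point and the hypothesis is just $y \neq 0$. Thus the second mod $2$ homology of any closed oriented three-manifold with $R_g \geq 6$ is spanned by surfaces of area at most $2\pi$. Both inequalities are sharp for each $n$: the standard product $T^{n-3} \times \RP^3$ has $R_g = 6$, $\sys_w = \pi$, and, by Crofton's formula, $\A_{w \cup w} = 2\pi$, where $w$ is the class coming from $\RP^3$.

\begin{theorem}
\label{theorem.2}
If equality holds in (\ref{area.bound}) or in (\ref{length.bound}), then the covering of $X$ associated with the kernel of $\Phi_\#: \pi_1(X) \to \pi_1(B)$ is isometric to the product of a round $\RP^3$ with $\R^{n-3}$.
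\end{theorem}

The closest earlier work is that of Kazaras and Sweeney \cite{KS}. They proved a spectral version of the theorem in \cite{BBEN}. They also obtained sharp area and length bounds on $S^1 \times \RP^3$ from a lower bound on the bi-Ricci curvature, and bounds on mod $2$ areas for $n \leq 7$ from a lower bound on an intermediate curvature. Chow and Wan \cite{CW} extended the bound on the usual systole to all non-simply connected three-dimensional space forms. The corresponding results for two-spheres, where the constant is $8\pi$, go back to \cite{BBN} and \cite{Zhu}.

It is natural to ask whether the surfaces in Theorem \ref{theorem.1} can be taken to be projective planes when $X = T^{n-3} \times \RP^3$. For $n=4$, this is Conjecture 1.7 in \cite{KS}. We prove the conjecture.

\begin{theorem}
\label{theorem.3}
Every metric $g$ on $X = S^1 \times \RP^3$ satisfies $\A(X,g) \, \inf_X R_g \leq 12\pi$. If equality holds, then the infinite cyclic cover of $X$ is isometric to the product of $\R$ with a round $\RP^3$.
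\end{theorem}

In all higher dimensions the answer is negative. On real projective spaces, the inequality of \cite{BBEN} fails from dimension four on.

\begin{theorem}
\label{theorem.4}
Let $X = T^{n-3} \times \RP^3$ with $n \geq 5$, or $X = \RP^n$ with $n \geq 4$. Then there are metrics $g$ on $X$ with $R_g \geq 1$ and $\A(X,g)$ arbitrarily large.
\end{theorem}

Our results do not decide whether $\A_{w \cup w} \, \inf R_g$ is bounded on $\RP^n$ for $n \geq 4$.

Let us outline the arguments. A three-dimensional space form of even order is covered by $\RP^3$, and we observe that the image of any projective plane in this cover carries all of its second mod $2$ homology. Together with the estimate of \cite{BBEN}, this gives Theorem \ref{theorem.1} for $n=3$. For $n>3$, we descend to dimension three with Gromov's $\mu$-bubbles \cite{Gromov}, and we remove their singular sets by a conformal blow-up. This technique is due to Bi, Hao, He, Shi, and Zhu (see the account in \cite{BW}), Brendle and Wang \cite{BW}, and Bi and Zhu \cite{BZ}; we include a proof of the version that we need. Theorem \ref{theorem.2} follows by showing that an extremal metric has non-negative Ricci curvature.

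The main point in Theorem \ref{theorem.3} is topological. We show that a cross-section of $\R \times \RP^3$ which admits positive scalar curvature has $\RP^3$ as a connected summand. The proof uses the Fourier transform of the correction terms of Ozsv\'ath and Szab\'o. A related result, on sums of lens spaces in $S^4$, was obtained by Donald \cite{Donald} using lattice embeddings. The examples in Theorem \ref{theorem.4} are built from space forms whose groups have quaternionic Sylow $2$-subgroups.

\section{Proof of Theorem \ref{theorem.1}}

We start with dimension three, where we use two known results. First, a closed oriented three-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $S^1 \times S^2$ (see \cite{Perelman}). Second, it is shown in \cite{BBEN}, Section 2, that a closed Riemannian three-manifold which contains an embedded projective plane contains one of least area, and that this surface $\Pi$ satisfies
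\begin{equation}
\label{bben}
\int_\Pi R \, d\mu \leq 12\pi.
\end{equation}
No curvature assumption is needed for (\ref{bben}).

\begin{lemma}
\label{carrying}
Let $N = S^3/\Gamma$ be a space form with an arbitrary metric, and let $y \in H^2(N;\Z_2)$ be non-zero. Then there is a covering $p: \RP^3 \to N$, and every embedded projective plane $\Pi \subset \RP^3$ has the following properties.
\begin{itemize}
\item[(i)] If $p(\Pi)$ is a subpolyhedron, then it contains a mod $2$ cycle $Z$ with $y(Z) \neq 0$.
\item[(ii)] If $y(p_*\Pi) = 0$, then every neighborhood of $p(\Pi)$ contains, for each $\varepsilon > 0$, a cycle $Z$ with $y(Z) \neq 0$ and $\area(Z) \leq \frac{1}{2} \area(\Pi) + \varepsilon$.
\end{itemize}
\end{lemma}

\textbf{Proof.}
Since $y \neq 0$, the order of $\Gamma$ is even. The only free isometric involution of the round $S^3$ is $-1$, so $-1 \in \Gamma$. This gives $p$.

Let $K = p(\Pi)$. A loop in $N \setminus K$ cannot have even order in $\Gamma$. Otherwise, one of its iterates would lift to a non-contractible loop in $\RP^3 \setminus \Pi$, whereas the one-sided surface $\Pi$ generates $H_2(\RP^3;\Z_2)$ and so meets all such loops. Hence the restriction map $H^1(N;\Z_2) \to H^1(N \setminus K;\Z_2)$ vanishes. By duality, so does $H_2(N;\Z_2) \to H_2(N,K;\Z_2)$. This proves (i).

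For (ii), we perturb $\Pi$ so that $p|_\Pi$ is a generic immersion. The sum of all $2$-simplices of $K$ then represents $p_*\Pi$. The cycle $Z$ from (i) and the complementary cycle $K+Z$ both pair non-trivially with $y$, and their areas add up to $\area(\Pi)$. \qed \\

\begin{proposition}
\label{dimension.three}
Let $(M,g)$ be a closed connected oriented three-manifold on which $-8\Delta + R_g$ has first eigenvalue at least $\sigma > 0$. If $y \in H^2(M;\Z_2)$ is non-zero, then one of the following holds:
\begin{itemize}
\item[(a)] $y$ is non-zero on an orientable surface of area at most $8\pi/\sigma$;
\item[(b)] $y$ is non-zero on an immersed projective plane of area at most $12\pi/\sigma$;
\item[(c)] $\A_y(M,g) \leq 6\pi/\sigma$.
\end{itemize}
\end{proposition}

\textbf{Proof.}
Let $v>0$ be a first eigenfunction, and let $\tilde{g} = v^4 g$. Then $R_{\tilde{g}} \geq \sigma v^{-4} > 0$, so every immersed surface satisfies
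\begin{equation}
\label{conformal}
\sigma \area(\Sigma,g) \leq \int_\Sigma R_{\tilde{g}} \, d\mu_{\tilde{g}}.
\end{equation}
The same weight is used in \cite{KS}, Proposition 3.2.

\textit{Case 1:} Suppose that $y$ is non-zero on some integral homology class. The $\tilde{g}$-area minimizer in this class has a component $\Sigma$ with $y(\Sigma) \neq 0$. It is two-sided and stable. The stability inequality with a constant test function gives $\int_\Sigma R_{\tilde{g}} \, d\mu_{\tilde{g}} \leq 4\pi\chi(\Sigma) \leq 8\pi$. Thus (a) holds.

\textit{Case 2:} Suppose that $y$ vanishes on all integral classes. We cut $M$ along spheres into punctured space forms. The class $y$ is non-zero on one of the pieces, say $N^\circ \subset N = S^3/\Gamma$. The covering of $M$ with fundamental group $\Gamma$ consists of a copy of $N^\circ$ and of punctured three-spheres, attached to each other in the pattern of a tree. It is therefore exhausted by compact domains $D \supset N^\circ$ which are diffeomorphic to $N$ with finitely many balls removed. We fill in these balls and extend $g$ and $\tilde{g}$ arbitrarily. Since $y$ vanishes on the spheres in $\partial D$, it extends to a non-zero class on $N$.

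Let $\Pi$ be a projective plane of least area in $(\RP^3,p^*\tilde{g})$. The set $p^{-1}(N^\circ)$ contains a projective plane and a non-contractible loop, both independent of $D$. The first bounds the area of $\Pi$, and the second intersects $\Pi$. By the monotonicity formula, $p(\Pi)$ lies in the interior of $D$ once $D$ is large enough. Now (\ref{bben}) and (\ref{conformal}) show that $\Pi$ has $g$-area at most $12\pi/\sigma$. We project to $M$. If $y(p_*\Pi) \neq 0$, we obtain (b). Otherwise, Lemma \ref{carrying} gives (c). \qed \\

To pass from area to length in case (c), we use an argument of Guth \cite{Guth}.

\begin{lemma}
\label{ball}
If $y = w \cup w \neq 0$, then $\sys_w^2 \leq 2\A_y$.
\end{lemma}

\textbf{Proof.}
Let $\Sigma$ be a surface with $y(\Sigma) \neq 0$, and let $C \subset \Sigma$ be a shortest mod $2$ cycle dual to $w|_\Sigma$. Since $w(C) \neq 0$, we can choose a point $x$ on a component of $C$ on which $w$ is non-zero. For $r < \frac{1}{2}\sys_w$, the class $w$ vanishes on the ball $B_r \subset \Sigma$ around $x$. Hence $C \cap B_r$ has length at least $2r$, and it is the common boundary of two complementary subsets of $B_r$. Adding the boundary of either subset to $C$ replaces $C \cap B_r$ by one of two complementary parts of $\partial B_r$. By minimality, $\partial B_r$ has length at least $4r$ for almost all such $r$. Integration gives $\area(\Sigma) \geq \frac{1}{2} \sys_w^2$. \qed \\

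\begin{corollary}
\label{three}
In Proposition \ref{dimension.three}, we have $\sigma \A_y \leq 12\pi$. If $y = w \cup w$, then $\sigma \sys_w^2 \leq 6\pi^2$.
\end{corollary}

\textbf{Proof.}
Only the second statement needs an argument. Case (a) does not occur, because squares vanish on orientable surfaces. In case (b), we apply Pu's inequality $\sys^2 \leq \frac{\pi}{2} \area$ for metrics on $\RP^2$ (see \cite{Pu}). In case (c), Lemma \ref{ball} gives $\sigma \sys_w^2 \leq 12\pi < 6\pi^2$. \qed \\

We turn to the reduction of the dimension. For a Riemannian $m$-manifold $(Y,g)$, possibly incomplete, let
\[\lambda(Y,g) = \inf \Big\{ \int_Y \Big( \frac{4(m+1)}{m} \, |\nabla u|^2 + R_g \, u^2 \Big): u \in C_c^\infty(Y), \ \int_Y u^2 = 1 \Big\}.\]

We will minimize functionals of the form $\int_{\partial\Omega} e^\psi - \int_\Omega h \, e^\psi$, with $\psi$ and $h$ smooth. We recall the regularity theory (see e.g. \cite{Maggi}). The boundary of a minimizer is smooth outside a closed set $S$ of Hausdorff dimension at most $m-8$. Any sequence of blow-ups, with possibly varying centers, subconverges to an area-minimizing boundary in $\R^m$, and limits of singular points are singular.

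\begin{lemma}
\label{barrier}
Let $\Sigma$ be such a boundary in a closed $m$-manifold, with $h$ smooth near $\Sigma$. Suppose that $S \neq \emptyset$, and let $\delta$ be the distance from $S$. Then there are a constant $C$ and a smooth function $\Psi$ on $\Sigma \setminus S$ such that
\[C^{-1} \delta^{-2} \leq \Psi \leq C \delta^{-2}, \qquad |\nabla \Psi| \leq C\delta^{-3}, \qquad -\Delta_\Sigma \Psi \geq C^{-1}\delta^{-4} - C\delta^{-2}.\]
\end{lemma}

\textbf{Proof.}
We embed the ambient manifold isometrically in a Euclidean space and use Euclidean distances. Let $s = m-7$.

There is a number $\theta > 0$ with the following property: for $x \in S$ and $r \leq \theta$, the set $S \cap \bar{B}_r(x)$ is covered by balls with centers in $S$ and radii $r_i \geq \theta r$ satisfying $\sum r_i^s \leq \frac{1}{2} r^s$. Indeed, suppose that this fails along a sequence $\theta \to 0$, and rescale to $r=1$. The singular set of the limit has zero $s$-dimensional measure, so its intersection with the closed unit ball has a finite cover by open balls with $\sum (2r_i)^s \leq \frac{1}{2}$. Far out in the sequence, these balls cover the rescaled sets $S \cap \bar{B}_r(x)$. Doubling the radii and moving the centers into $S$, we reach a contradiction.

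We iterate this covering, and stop subdividing a ball when its radius lies in $[\theta\rho,\rho]$. It follows that, for all $\rho \leq r$, a $\rho$-separated subset of $S$ has at most $C (r/\rho)^s$ points in any ball of radius $r$.

Let $\rho_j = 2^{-j}$, and let $S_j$ be a maximal $\rho_j$-separated subset of $S$. With $b = m-4$, we define
\[\Psi(x) = \sum_{j \geq 0} \sum_{q \in S_j} \rho_j^{b-2} \, t_{j,q}(x)^{-b}, \qquad t_{j,q}(x) = (\rho_j^2 + |x-q|^2)^{1/2}.\]
By summing over dyadic annuli around $x$, we see that the $i$-th Euclidean derivatives of the inner sum are bounded by $C_i \, \rho_j (\rho_j+\delta)^{-3-i}$. This gives the smoothness of $\Psi$ and both upper bounds. Since $\Sigma$ has dimension $b+3$ and bounded mean curvature vector, each $t = t_{j,q}$ satisfies
\[-\Delta_\Sigma \, t^{-b} \geq b \, t^{-b-2} (1-Ct) \geq \tfrac{b}{2} \, t^{-b-2} - C' t^{-b}.\]
The two lower bounds now follow by considering one term for which both $\rho_j$ and $t_{j,q}(x)$ are comparable to $\delta(x)$. \qed \\

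\begin{proposition}
\label{descent}
Let $(Y,g)$ be oriented, of dimension $m = k+3 \geq 4$, with $\lambda(Y,g) \geq \sigma$. Let $f: Y \to (-L,L)^k$ be a smooth proper map with $|\nabla f_i| \leq 1$, and let $0 < \ell < L$. Then there are an oriented hypersurface $Y' \subset Y$, a metric $g' \geq g|_{Y'}$ with
\[\lambda(Y',g') \geq \sigma - \frac{2\pi^2}{\ell^2},\]
and a smooth proper map $f': Y' \to (-\ell,\ell)^{k-1}$ with $|\nabla f_i'|_{g'} \leq 1$, such that the regular fibers of $f$ and $f'$ are homologous mod $2$ in $Y$.
\end{proposition}

\textbf{Proof.}
Fix $\ell_2 \in (\ell,L)$, and let $U = f^{-1}((-\ell_2,\ell_2)^k)$. Choose a smooth compact domain $D$ which contains $\bar{U}$ in its interior. Let $v$ be a positive first Dirichlet eigenfunction of $-\frac{4(m+1)}{m} \Delta + R_g$ on each component of $D$. The function $\psi = \frac{2(m+1)}{m} \log v$ satisfies
\begin{equation}
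\label{weight}
R_g - 2\Delta\psi - \frac{m}{m+1} \, |\nabla\psi|^2 \geq \sigma.
\end{equation}
We extend $g$, $\psi$, and $f_k$ from a neighborhood of $\bar{U}$ to the double of $D$, in any smooth way. Choose $\ell_1 \in (\ell,\ell_2)$ so that $\pm\ell_1$ are regular values of $f_k$, and put
\[h = -\frac{2\pi}{\ell_1} \tan \frac{\pi f_k}{2\ell_1}, \qquad \sigma_1 = \sigma - \frac{2\pi^2}{\ell_1^2}.\]
Then $\frac{1}{2} h^2 - 2|\nabla h| \geq \sigma_1 - \sigma$ on $U \cap \{|f_k| < \ell_1\}$. We minimize
\[\int_{\partial\Omega} e^\psi - \int (1_\Omega - 1_{\{f_k<0\}}) \, h \, e^\psi\]
among sets which agree with $\{f_k<0\}$ outside a compact subset of $\{|f_k| < \ell_1\}$. The level sets of $f_k$ near $\pm\ell_1$ are barriers, so a minimizer $\Omega$ exists (cf. \cite{Gromov}, Section 5). Let $\Sigma = \partial\Omega$, let $S$ be its singular set, and let $\Sigma_0 = (\Sigma \setminus S) \cap U$.

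On $\Sigma_0$ we have $H + \partial_\nu\psi = h$, and the second variation gives
\[\int_{\Sigma_0} e^\psi \, |\nabla u|^2 \geq \int_{\Sigma_0} e^\psi \big( \Ric(\nu,\nu) + |I\!I|^2 - D^2\psi(\nu,\nu) + \partial_\nu h \big) u^2\]
for $u \in C_c^\infty(\Sigma_0)$. We combine this with (\ref{weight}) and the relations
\begin{gather*}
2\Ric(\nu,\nu) + 2|I\!I|^2 \geq R_g - R_\Sigma + \tfrac{m}{m-1} H^2, \\
D^2\psi(\nu,\nu) = \Delta\psi - \Delta_\Sigma\psi - H \, \partial_\nu\psi, \\
\tfrac{m}{m-1} H^2 + 2H \, \partial_\nu\psi + \tfrac{m}{m+1} (\partial_\nu\psi)^2 \geq \tfrac{1}{2} (H+\partial_\nu\psi)^2.
\end{gather*}
From here on, derivatives are taken along $\Sigma_0$. The result is
\begin{equation}
\label{stability}
\int_{\Sigma_0} e^\psi (2|\nabla u|^2 + Q u^2) \geq \sigma_1 \int_{\Sigma_0} e^\psi u^2,
\end{equation}
where $Q = R_\Sigma - 2\Delta\psi - \frac{m}{m+1} |\nabla\psi|^2$. If we substitute $u = e^{-\psi/2} \zeta$ and integrate by parts, the left hand side becomes
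\[\int_{\Sigma_0} \Big( 2|\nabla\zeta|^2 + 2\zeta \langle \nabla\zeta,\nabla\psi \rangle - \frac{m-1}{2(m+1)} \, \zeta^2 |\nabla\psi|^2 + R_\Sigma \, \zeta^2 \Big).\]
The integrand is at most $\frac{4m}{m-1} |\nabla\zeta|^2 + R_\Sigma \, \zeta^2$. Hence (\ref{stability}) implies $\lambda(\Sigma_0,g) \geq \sigma_1$.

If $S$ is empty, we let $g' = g$. Otherwise, we take $\Psi$ from Lemma \ref{barrier} and define
\[W = 1+\varepsilon\Psi, \qquad g' = Wg, \qquad \psi' = \psi - \frac{m-3}{2} \log W.\]
This change leaves $\int e^\psi |\nabla u|^2$ invariant and multiplies the measure $e^\psi d\mu$ by $W$. The quantity $Q'$ formed from $g'$ and $\psi'$ satisfies
\begin{align*}
WQ' &= Q - \frac{\Delta W}{W} + \frac{4}{m+1} \, \frac{|\nabla W|^2}{W^2} - \frac{m-3}{m+1} \, \frac{\langle \nabla W,\nabla\psi \rangle}{W} \\
&\geq Q + \frac{\varepsilon (\kappa\Psi^2 - C)}{W},
\end{align*}
where $\kappa, C > 0$ do not depend on $\varepsilon$. With $\tau = \varepsilon\Psi/W$, we have
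\[\frac{\sigma_1}{W} + \frac{\varepsilon (\kappa\Psi^2 - C)}{W^2} \geq \sigma_1 (1-\tau) + \frac{\kappa\tau^2}{\varepsilon} - C\varepsilon \geq \sigma_1 - \Big( \frac{\sigma_1^2}{4\kappa} + C \Big) \varepsilon.\]
Thus (\ref{stability}) holds for $(g',\psi')$ with the last expression in place of $\sigma_1$. Since $\ell_1 > \ell$, we can fix $\varepsilon$ so that $\lambda(\Sigma_0,g') \geq \sigma - 2\pi^2/\ell^2$.

It remains to define $Y'$ and $f'$. If $k=1$, then $S$ is empty and $Y' = \Sigma_0$ is closed and homologous to $f^{-1}(-\ell_1)$. Let $k \geq 2$ and $\bar{f} = (f_1,\hdots,f_{k-1})$. The set $\bar{f}(S \cap \bar{U})$ has dimension at most $m-8 < k-1$. We choose a point $z$ outside this set, with $|z| < \ell_2 - \ell$, which is a regular value for the restrictions of $\bar{f}$ to $U$, $\Sigma_0$, and $U \cap \{f_k = -\ell_1\}$. Put
\[f' = (1+\Lambda\chi)(\bar{f}-z), \qquad Y' = \{x \in \Sigma_0: f'(x) \in (-\ell,\ell)^{k-1}\}.\]
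If $S$ is empty, we take $\chi = 0$. Otherwise, we fix $\Lambda > 0$ with $\Lambda \max_i |f_i-z_i| > \ell$ on $S \cap \bar{U}$, and we take $\chi = \eta(T^{-1} \log\Psi)$. Here $\eta$ is a smooth non-decreasing function which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. On the support of $\chi$, Lemma \ref{barrier} gives
\[|\nabla f_i'|_{g'} \leq (1+\Lambda) (\varepsilon e^T)^{-1/2} + C\Lambda \, \varepsilon^{-1/2} \, T^{-1},\]
which is less than $1$ for large $T$. Elsewhere, $|\nabla f_i'|_{g'} \leq 1$ because $g' \geq g$. The closure of $Y'$ is disjoint from $S$ and from $\partial U$, so $f'$ is proper on $Y'$. Finally, the regular fibers $(f')^{-1}(0)$ and $f^{-1}(z,-\ell_1)$ together bound the compact manifold $\bar{\Omega} \cap U \cap \{\bar{f} = z, \ f_k \geq -\ell_1\}$. \qed \\

Since $\lambda(X,g) \geq \inf_X R_g$, the next statement contains Theorem \ref{theorem.1}.

\begin{corollary}
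\label{spectral}
The inequalities (\ref{area.bound}) and (\ref{length.bound}) hold with $\lambda(X,g)$ in place of $\inf_X R_g$.
\end{corollary}

\textbf{Proof.}
We may assume that $\lambda(X,g) > 0$. Let $F$ be a regular fiber of $\Phi$. By Poincar\'e duality, there is a class $\xi \in H^1(X;\Z_2)$ with $(y \cup \xi)(F) \neq 0$. Let $\hat{X} \to X$ be the pull-back of the universal cover $\tilde{B} \to B$. The positive first eigenfunction lifts to $\hat{X}$, so $\lambda(\hat{X},g) \geq \lambda(X,g)$. The inverse of the exponential map of $\tilde{B}$ is Lipschitz. Composing it with the lift of $\Phi$ and scaling, we get a proper $1$-Lipschitz map $\hat{X} \to \R^{n-3}$ which has a copy of $F$ as a regular fiber.

Let $0 < \sigma < \lambda(X,g)$. We apply Proposition \ref{descent} a total of $n-3$ times, starting from the preimage of a sufficiently large cube. This produces a closed oriented three-manifold $M \subset \hat{X}$ with $(y \cup \xi)(M) \neq 0$, and a metric $g_M \geq g|_M$ with $\lambda(M,g_M) \geq \sigma$. The class $y$ is non-zero on some component of $M$. Since $\frac{16}{3} \leq 8$, Corollary \ref{three} applies to this component. We project to $X$ and let $\sigma \to \lambda(X,g)$. \qed

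\section{Proof of Theorem \ref{theorem.2}}

Suppose that equality holds in (\ref{area.bound}) or (\ref{length.bound}), and normalize $g$ so that $\inf_X R_g = 6$.

\begin{lemma}
\label{ricci}
We have $R_g = 6$ and $\Ric_g \geq 0$ everywhere.
\end{lemma}

\textbf{Proof.}
Let $q$ be a non-negative symmetric two-tensor and let $t \geq 0$. Areas and lengths do not decrease when $g$ is replaced by $g+tq$. Corollary \ref{spectral} therefore gives $\lambda(X,g+tq) \leq 6$. For $t=0$, this forces $R_g = 6$ and shows that the first eigenfunction is constant. The first eigenvalue is simple, hence differentiable in $t$, and
\[0 \geq \frac{d}{dt} \lambda(X,g+tq) \Big|_{t=0} = -\frac{1}{\operatorname{vol}(X,g)} \int_X \langle \Ric_g,q \rangle.\]
As $q \geq 0$ is arbitrary, $\Ric_g \geq 0$. \qed \\

\begin{lemma}
\label{splitting}
The covering $X'$ associated with $\ker\Phi_\#$ is isometric to $M \times \R^{n-3}$, where $M$ is a closed three-manifold on which $y$ is non-zero.
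\end{lemma}

\textbf{Proof.}
The deck group $G$ is the image of $\Phi_\#$. It has finite index in $\pi_1(B)$, for otherwise $\Phi$ would factor through a non-compact cover of $B$ and $\Phi^*\beta$ would vanish. By the splitting theorem \cite{CG}, $X' = M \times \R^j$ with $M$ compact, and $G$ acts properly and cocompactly on $\R^j$. This action is free, since $G$ is torsion-free. The closed aspherical manifolds $\R^j/G$ and $\tilde{B}/G$ have the same fundamental group, so $j = n-3$. Finally, $y$ is non-zero on a component of the fiber $F$, and this component lifts to $X'$. \qed \\

\begin{proposition}
The manifold $M$ is isometric to the round $\RP^3$.
\end{proposition}

\textbf{Proof.}
We know that $\A_y(M) \geq 2\pi$, or else that $y = w \cup w$ and $\sys_w(M) \geq \pi$. In both cases $\A_y(M) \geq \frac{\pi^2}{2} > \frac{4\pi}{3}$, by Lemma \ref{ball}.

If $\pi_1(M)$ were infinite, then $M$ would be an oriented quotient of $S^2 \times \R$, where $S^2$ has curvature $3$. Its second mod $2$ homology would be spanned by a sphere of area $\frac{4\pi}{3}$ or by two projective planes of area $\frac{2\pi}{3}$. This is impossible. Thus $M$ is diffeomorphic to a space form $S^3/\Gamma$.

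Let $\Pi$ be a projective plane of least area in the cover $p: \RP^3 \to M$. Its area is at most $2\pi$, so Lemma \ref{carrying}(ii) shows that $y(p_*\Pi) \neq 0$. The definition of $\A_y$, or Pu's inequality, now gives $\area(\Pi) = 2\pi$. By Theorem 2 in \cite{BBEN}, $M$ has constant curvature $1$.

Suppose that $|\Gamma| > 2$. If $y = w \cup w$, then $w$ is non-zero on some element of $\Gamma$ other than $-1$. This element moves some point of $S^3$ by less than $\pi$, so $\sys_w(M) < \pi$. We must therefore have $\A_y(M) \geq 2\pi$. Take $\Pi$ to be totally geodesic. By Lemma \ref{carrying}(i), the polyhedron $p(\Pi)$ contains a cycle on which $y$ is non-zero. For reasons of area, this cycle is all of $p(\Pi)$ and is area-minimizing mod $2$. It is thus a smooth embedded surface. However, a non-trivial deck transformation of $p$ does not fix the pole of $\Pi$, so it maps $\Pi$ to a plane which crosses $\Pi$. This is a contradiction. \qed

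\section{Proof of Theorem \ref{theorem.3}}

In this section, homology has integer coefficients unless stated otherwise, and $G^* = \operatorname{Hom}(G,\mathbb{Q}/\Z)$. Let $Y$ be an oriented rational homology three-sphere. The group $H^2(Y) = H_1(Y)^*$ acts freely and transitively on the set of $\text{spin}^c$ structures. Both $H_1(Y)$ and $H^2(Y)$ carry the non-degenerate linking form $\lk$. We need the following properties of the correction terms $d(Y,\mathfrak{s}) \in \mathbb{Q}$.

\begin{itemize}
\item[(d1)] They are additive under connected sum, and they vanish if $(Y,\mathfrak{s})$ bounds a smooth $\text{spin}^c$ rational homology ball (\cite{OS1}, Theorem 1.2).
\item[(d2)] For $\alpha,\alpha' \in H^2(Y)$, we have
\[d(\mathfrak{s}+\alpha+\alpha') - d(\mathfrak{s}+\alpha) - d(\mathfrak{s}+\alpha') + d(\mathfrak{s}) \equiv \pm 2\lk(\alpha,\alpha') \pmod{2}.\]
This holds because, by the same theorem, $d$ is congruent mod $2$ to $\frac{1}{4}(c_1^2 - \text{signature})$ of a bounding $\text{spin}^c$ four-manifold.
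\item[(d3)] If $Y$ is a spherical space form, then the Fourier coefficient of $\alpha \mapsto d(Y,\mathfrak{s}+\alpha)$ at each non-trivial character is non-zero. Indeed, $Y$ is an L-space, so $d$ equals $\pm 2$ times Turaev's torsion function plus a constant (\cite{Nemethi}, \cite{Rustamov}). The Fourier coefficients of that function are the Reidemeister torsions of the non-trivial flat line bundles, which are non-zero when the twisted homology vanishes \cite{Turaev}. It vanishes here because $\pi_1(Y)$ is finite and acts trivially on $H_*(S^3;\mathbb{C})$.
\item[(d4)] The space forms with $H_1 = \Z_2$ are $\RP^3$ and $S^3/O^*$, where $O^*$ is the binary octahedral group. They bound the $A_1$ and $E_7$ plumbings. Up to sign, their correction terms are $\{\frac{1}{4},-\frac{1}{4}\}$ and $\{\frac{7}{4},\frac{1}{4}\}$, respectively (by \cite{OS2}, Corollary 1.5).
\end{itemize}

\begin{proposition}
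\label{cross.section}
Let $M \subset \R \times \RP^3$ be a smooth closed connected hypersurface which separates the two ends. If $M$ admits a metric of positive scalar curvature, then $\RP^3$ is a connected summand of $M$.
\end{proposition}

\textbf{Proof.}
We write $M$ as a connected sum of space forms $Y_1,\hdots,Y_r$ and copies of $S^1 \times S^2$. We set $Y_0 = \RP^3$ and $G_i = H_1(Y_i)$.

\textit{Step 1: A rational homology ball.} The hypersurface $M$ divides a large cylinder $[-T,T] \times \RP^3$ into two parts $V$ and $V'$. Since $H_2(\RP^3) = 0$, the Mayer--Vietoris sequence shows that $H_2(M) \to H_2(V)$ is onto and that
\[0 \to H_1(M) \to H_1(V) \oplus H_1(V') \to H_1(\RP^3) \to 0\]
is exact. The boundary component $\RP^3$ of $V'$ provides a section of $H_1(V') \to H_1(\RP^3)$. Hence $H_1(M) \to H_1(V)$ is a split surjection. Let $A$ be the torsion subgroup of $H_1(V)$. Then
\[G_1 \oplus \hdots \oplus G_r \to A\]
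is a split surjection as well; we call its kernel $K$. We identify $Y_0$ with the boundary component $\RP^3$ of $V$. Let $\iota_i: G_i \to A$, $0 \leq i \leq r$, be the natural maps, and let $C_i$ be their images. The map $\iota_0$ is injective, so $C_0 = \{0,c\}$ with $c \neq 0$.

We attach three-handles to $V$ along the spheres $\{\text{pt}\} \times S^2$ of the summands $S^1 \times S^2$. This kills $H_2(V)$ and does not change $H_1(V)$. Next, we perform surgery on circles which represent a basis for a complement of $A$ in $H_1(V)$. Lastly, we remove a neighborhood of an arc joining the two boundary components. The result is a rational homology ball with first homology $A$. With a suitable orientation of $Y_0$, its boundary is $Y_0 \# \hdots \# Y_r$. By duality, the kernel of the surjection $\sum_{i=0}^r \iota_i$ is its own orthogonal complement for the linking form. Therefore $\lk$ vanishes on $K \times K$, and
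\begin{equation}
\label{order}
|A|^2 = \prod_{i=0}^r |G_i|.
\end{equation}

\textit{Step 2: The kernels of the maps $\iota_i$.} Let $i \geq 1$. Suppose that, for some prime $p$, the $p$-primary part of $G_i$ is cyclic of order $p^a > 1$, with generator $x$. Then $z = p^{a-1}x$ satisfies $\lk(z,x) \neq 0$. Write $x = x'+x''$, with $x'$ in $K$ and $x''$ in a complement of $K$. If $z$ were in $K$, we would have $p^{a-1}x'' = 0$, and hence
\[\lk(z,x) = \lk(z,x') + \lk(x,p^{a-1}x'') = 0.\]
Thus $\iota_i$ is injective on each cyclic primary part of $G_i$.

The Sylow subgroups of $\pi_1(Y_i)$ are cyclic or generalized quaternion. So the only possible non-cyclic primary part of $G_i$ is $\Z_2 \oplus \Z_2$, and this cannot lie in $K$ because $\lk$ is non-degenerate on it. We conclude that either $\iota_i$ is injective, or $|\ker\iota_i| = 2$ and $|C_i|$ is twice an odd number.

\textit{Step 3: The Fourier transform.} Fix a $\text{spin}^c$ structure on the rational homology ball, and let $\mathfrak{s}_i$ be the induced structure on $Y_i$. For $\alpha \in A^*$, we write
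\[d_i(\alpha) = d(Y_i,\mathfrak{s}_i + \iota_i^*\alpha) = \sum_{x \in A} \hat{d}_i(x) \, e^{2\pi\sqrt{-1} \, \alpha(x)}.\]
The function $d_i$ depends only on $\alpha|_{C_i}$, so $\hat{d}_i$ is supported in $C_i$. By (d1), we have $\sum_{i=0}^r \hat{d}_i = 0$.

Let $E_i \subset C_i$ be the subgroup generated by the support of $\hat{d}_i$. If $\alpha$ vanishes on $E_i$, then $\alpha$ is a period of $d_i$. By (d2), $\iota_i^*\alpha$ is then orthogonal to $\iota_i^*A^*$. There are $[C_i:E_i]$ elements $\iota_i^*\alpha$ of this kind, and the orthogonal complement of $\iota_i^*A^*$ has order $|G_i|/|C_i|$. Consequently,
\[[C_i:E_i] \leq |\ker\iota_i|.\]

Now choose any total order $\prec$ on $\{0,\hdots,r\}$, and put
\[C_i^- = C_i \cap \sum_{l \prec i} C_l, \qquad C_i^+ = C_i \cap \sum_{l \succ i} C_l.\]
Each element in the support of $\hat{d}_i$ lies in $C_l$ for some $l \neq i$. Hence $E_i \subset C_i^- + C_i^+$, and
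\[[C_i:C_i^-] \, [C_i:C_i^+] = [C_i:C_i^- + C_i^+] \, [C_i:C_i^- \cap C_i^+] \leq |\ker\iota_i| \, |C_i| = |G_i|.\]
Both $\prod_i [C_i:C_i^-]$ and $\prod_i [C_i:C_i^+]$ are equal to $|A|$. In view of (\ref{order}), all of these inequalities are equalities. Thus, for every order and every $i$,
\begin{equation}
\label{equality}
C_i^- \cap C_i^+ = 0, \qquad [C_i:C_i^- + C_i^+] = |\ker\iota_i|.
\end{equation}

\textit{Step 4: The summand.} By (d4), $|\hat{d}_0(c)| = \frac{1}{4}$. Hence $c \in C_j$ for some $j \geq 1$. We first use an order which begins with $j,0$. Then (\ref{equality}) for $i=0$ shows that $c \notin C_l$ for $l \notin \{0,j\}$. It follows that $|\hat{d}_j(c)| = \frac{1}{4}$.

We next use an order which begins with $0,j$. Then $C_j^- = \{0,c\}$, and so $c \notin C_j^+$. If $\iota_j$ were not injective, Step 2 would show that $[C_j:C_j^- + C_j^+]$ is odd and that $|\ker\iota_j| = 2$, contrary to (\ref{equality}). So $\iota_j$ is injective. By (d3), every non-zero element of $C_j$ lies in the support of $\hat{d}_j$. Hence the subgroup $C_j^+$ contains every element of $C_j$ except $c$. This is only possible if $|C_j| = 2$. Thus $H_1(Y_j) = \Z_2$, and the two correction terms of $Y_j$ differ by $2|\hat{d}_j(c)| = \frac{1}{2}$. By (d4), $Y_j = \RP^3$. \qed \\

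\begin{proposition}
\label{four}
Every metric $g$ on $X = S^1 \times \RP^3$ satisfies $\A(X,g) \, \lambda(X,g) \leq 12\pi$.
\end{proposition}

\textbf{Proof.}
We may assume that $\sigma = \lambda(X,g) > 0$. The first eigenfunction on $X$ yields a function $\psi$ which satisfies (\ref{weight}) with $m=4$. We minimize $\int e^\psi$ in the integral homology class of $\{\text{pt}\} \times \RP^3$. The minimizer is smooth, embedded, and two-sided, and it has a component $M$ which is non-zero in $H_3(X;\Z_2)$. The calculation in Proposition \ref{descent}, with $h=0$, shows that $\lambda(M,g) \geq \sigma$. As in Proposition \ref{dimension.three}, $M$ carries a metric $\tilde{g}$ of positive scalar curvature for which (\ref{conformal}) holds.

The Poincar\'e dual of $M$ is a non-zero element of $H^1(X) = \Z$ which restricts to zero on $M$. Hence $M$ lifts to $\R \times \RP^3$, where it separates the two ends. By Proposition \ref{cross.section}, $M$ contains an embedded projective plane. Let $\Pi \subset M$ be one of least $\tilde{g}$-area. Then $\sigma \area(\Pi,g) \leq 12\pi$, by (\ref{bben}) and (\ref{conformal}).

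If $\Pi$ were not $\pi_1$-injective in $X$, it would lift to $\R \times S^3 \cong \R^4 \setminus \{0\}$. The unit normal of $M$ would be a nowhere vanishing normal field along the lift. This contradicts Whitney's theorem that the normal Euler number of a projective plane in $\R^4$ is congruent to $2$ mod $4$ (see \cite{Massey}). \qed \\

It remains to consider the case of equality. Suppose that $\inf_X R_g = 6$ and $\A(X,g) = 2\pi$. The proof of Lemma \ref{ricci}, with Proposition \ref{four} in place of Corollary \ref{spectral}, gives $R_g = 6$ and $\Ric_g \geq 0$. The infinite cyclic cover therefore splits as $\R \times M$. Since $\pi_1(M) = \Z_2$, the manifold $M$ is diffeomorphic to $\RP^3$. The deck group translates the factor $\R$, so $\{0\} \times M$ embeds in $X$. Thus $\A(M) \geq 2\pi$, and $M$ is round by Theorem 2 in \cite{BBEN}. This completes the proof of Theorem \ref{theorem.3}.

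\section{Proof of Theorem \ref{theorem.4}}

Each manifold in this section comes with a class $w \in H^1(\,\cdot\,;\Z_2)$. On the manifolds in Theorem \ref{theorem.4}, it is the class coming from the projective space. Let $\mathscr{P}(X,g) \in [0,\infty]$ be the infimum of the areas of Lipschitz maps $u: \RP^2 \to X$ with $u^*w \neq 0$. On the manifolds in Theorem \ref{theorem.4} we have $\A \geq \mathscr{P}$, so it suffices to make $\mathscr{P}$ large.

\begin{lemma}
\label{neck}
Let $X_1$ and $X_2$ be compact Riemannian manifolds with isometric boundaries $N$ and product collars. Let $X(T) = X_1 \cup (N \times [0,T]) \cup X_2$, with a fixed class $w$. Then
\[\liminf_{T \to \infty} \mathscr{P}(X(T)) \geq \min\{\mathscr{P}(X_1),\mathscr{P}(X_2)\}.\]
\end{lemma}

\textbf{Proof.}
Let $u: \RP^2 \to X(T)$ be a smooth map of area at most $a$, with $u^*w \neq 0$. By the coarea formula, $u$ is transverse to a slice $N \times \{t\}$ which it meets in curves of total length at most $a/T$. For large $T$, these curves bound disks in the slice of total area $O(T^{-2})$. Their preimages are disjoint two-sided circles in $\RP^2$, so one component of the complement is a projective plane with disks removed. We restrict $u$ to this component and fill in the small disks. The new map still pulls back $w$ non-trivially, and its image lies on one side of the slice. We then collapse the cylinder, which does not increase the area. \qed \\

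\begin{proposition}
The conclusion of Theorem \ref{theorem.4} holds for $T^{n-3} \times \RP^3$, $n \geq 5$.
\end{proposition}

\textbf{Proof.}
Taking the product with a flat torus does not decrease $\mathscr{P}$, so we may assume that $n=5$.

We first check that the existence of metrics with $R>1$ and arbitrarily large $\mathscr{P}$ is preserved by surgery on a sphere $S \cong S^p$ of codimension $q+1 \geq 3$, provided that $w$ extends over the trace. We use the construction of Gromov and Lawson \cite{GL}, which can be carried out keeping $R>1$ (see \cite{BD}, Section 3). It bends a neighborhood of $S$ into a hypersurface of $X \times \R$ which ends in a cylinder over the tube of a small radius $\delta$ around $S$. Along a further cylinder, the metric of the tube is slowly changed, by linear interpolation, first to $g|_S + \delta^2 g_{S^q}$ and then to $g_0 + \delta^2 g_{S^q}$. We take $g_0$ to be a round metric with $g_0 \geq g|_S$. Call the resulting manifold with boundary $X_1$. Projecting to $X$ and collapsing the tube onto $S$ gives, for small $\delta$, a $2$-Lipschitz map $X_1 \to X$ which respects $w$. Hence $\mathscr{P}(X_1) \geq \frac{1}{4} \mathscr{P}(X)$. The handle $X_2 = D^{p+1} \times S^q$ is simply connected, so $\mathscr{P}(X_2) = \infty$. Lemma \ref{neck} proves the claim.

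Now let $N = S^3/O^*$, and let $w$ be the non-zero class on $N$. Since $H_1(N) = \Z_2$ and the linking form is non-degenerate, we have $w^3 \neq 0$. Hence $(N,w)$ generates $\Omega_3^{\text{\rm spin}}(B\Z_2) \cong \Z_8$ (see \cite{KT}). It follows that $T^2 \times \RP^3$ is spin bordant over $T^2 \times B\Z_2$ to a disjoint union $X_0$ of copies of $T^2 \times N$. As the dimension is $5$ and $T^2 \times \RP^3 \to T^2 \times B\Z_2$ is the classifying map, the bordism can be chosen to consist of surgeries on $X_0$ of codimension at least $3$ (see \cite{RS}, proof of Theorem 4.1). The standard metric on $X_0$ has $R=6$. It also has $\mathscr{P} = \infty$, because the only element of order $2$ in $\Z^2 \times O^*$ is a square and so lies in the kernel of $w$. \qed \\

\begin{proposition}
The conclusion of Theorem \ref{theorem.4} holds for $\RP^n$, $n \geq 4$.
\end{proposition}

\textbf{Proof.}
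We regard $S^4$ as the unit sphere in the space of traceless symmetric $3 \times 3$ matrices, on which $SO(3)$ acts by conjugation. The principal orbits are copies of $S^3/Q_8$, where $Q_j$ denotes the quaternion group of order $j$. The two singular orbits are surfaces, and the antipodal map interchanges them. The orbit $\{\det = 0\}$ projects to a copy of $S^3/Q_{16}$ in $\RP^4$. A principal orbit $N$ divides $\RP^4$ into two pieces. One piece lifts to $S^4$. The other retracts onto $S^3/Q_{16}$, and the only involution in $Q_{16}$ is a square. Thus both pieces have $\mathscr{P} = \infty$.

Join the round metric on $\RP^4$ linearly to an invariant metric which is a product near $N$. We apply the Cheeger deformation to this path: a metric $g$ is replaced by the quotient metric on $((\RP^4,g) \times (SO(3),t^{-1}g_{SO(3)}))/SO(3)$, where $g_{SO(3)}$ is bi-invariant. All orbits have dimension at least $2$. O'Neill's formula therefore shows that the scalar curvature tends to infinity as $t \to \infty$, uniformly along the path (cf. \cite{LY}). The deformation preserves the product collar, and it keeps the round metric positively curved. Hence the round metric can be joined, through metrics of positive scalar curvature, to a metric which is a product near $N$. We continue this path by stretching the collar to length $T$, and call the final metric $g_T$. After a scaling independent of $T$, the whole path has $R>2$. By Lemma \ref{neck}, $\mathscr{P}(\RP^4,g_T) \to \infty$. This settles the case $n=4$.

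For $n = 4+k \geq 5$, we use the decomposition $\RP^n = X_1 \cup X_2$, where
\[X_1 = (S^4 \times D^k)/\{\pm 1\}, \qquad X_2 = (D^5 \times S^{k-1})/\{\pm 1\}.\]
We traverse the above path slowly on a cylinder over $S^4$ and cap off the round end. This gives a $\{\pm 1\}$-invariant metric on $D^5$ with $R>1$ and with a product collar over $g_T$. We give $S^4$ the metric $g_T$ and $S^{k-1}$ the round metric of radius $T$. On $D^k$ we choose a rotationally symmetric metric of non-negative curvature with a product collar over this sphere. Both pieces then have $R>1$. The projection $X_1 \to (\RP^4,g_T)$ is $1$-Lipschitz and respects $w$, so $\mathscr{P}(X_1) \geq \mathscr{P}(\RP^4,g_T)$. In $X_2$, every loop on which $w$ is non-zero has length at least $\pi T$, so $\mathscr{P}(X_2) \geq 2\pi T^2$ by Pu's inequality. We fix a large $T$ and apply Lemma \ref{neck} once more. \qed

\begin{thebibliography}{99}

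\bibitem{BD} C. B\"ar and M. Dahl, \textit{Small eigenvalues of the conformal Laplacian,} Geom. Funct. Anal. 13 (2003).

\bibitem{BZ} Y. Bi and J. Zhu, \textit{Positive scalar curvature obstructions via singular dimension descent,} arXiv:2606.20528.

\bibitem{BBEN} H. Bray, S. Brendle, M. Eichmair, and A. Neves, \textit{Area-minimizing projective planes in three-manifolds,} Comm. Pure Appl. Math. 63 (2010).

\bibitem{BBN} H. Bray, S. Brendle, and A. Neves, \textit{Rigidity of area-minimizing two-spheres in three-manifolds,} Comm. Anal. Geom. 18 (2010).

\bibitem{BW} S. Brendle and Y. Wang, \textit{A dimension descent scheme for the positive mass theorem in arbitrary dimension,} arXiv:2604.08473.

\bibitem{CG} J. Cheeger and D. Gromoll, \textit{The splitting theorem for manifolds of nonnegative Ricci curvature,} J. Diff. Geom. 6 (1971).

\bibitem{CW} T.-K. A. Chow and J. Wan, \textit{Small normal curvature and three-manifold topology,} arXiv:2608.18002.

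\bibitem{Donald} A. Donald, \textit{Embedding Seifert manifolds in $S^4$,} Trans. Amer. Math. Soc. 367 (2015).

\bibitem{Gromov} M. Gromov, \textit{Four lectures on scalar curvature,} Perspectives in scalar curvature, vol. 1, World Scientific, 2023.

\bibitem{GL} M. Gromov and H. B. Lawson, \textit{The classification of simply connected manifolds of positive scalar curvature,} Ann. of Math. 111 (1980).

\bibitem{Guth} L. Guth, \textit{Systolic inequalities and minimal hypersurfaces,} Geom. Funct. Anal. 19 (2010).

\bibitem{KS} D. Kazaras and P. Sweeney Jr., \textit{Volumes, areas, and lengths in $\mathbb{S}^1 \times \RP^3$,} arXiv:2612.02864.

\bibitem{KT} R. Kirby and L. Taylor, \textit{Pin structures on low-dimensional manifolds,} London Math. Soc. Lecture Note Ser. 151 (1990).

\bibitem{LY} H. B. Lawson and S.-T. Yau, \textit{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres,} Comment. Math. Helv. 49 (1974).

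\bibitem{Maggi} F. Maggi, \textit{Sets of finite perimeter and geometric variational problems,} Cambridge University Press, 2012.

\bibitem{Massey} W. Massey, \textit{Proof of a conjecture of Whitney,} Pacific J. Math. 31 (1969).

\bibitem{Nemethi} A. N\'emethi, \textit{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds,} Geom. Topol. 9 (2005).

\bibitem{OS1} P. Ozsv\'ath and Z. Szab\'o, \textit{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary,} Adv. Math. 173 (2003).

\bibitem{OS2} P. Ozsv\'ath and Z. Szab\'o, \textit{On the Floer homology of plumbed three-manifolds,} Geom. Topol. 7 (2003).

\bibitem{Perelman} G. Perelman, \textit{Ricci flow with surgery on three-manifolds,} arXiv:math/0303109.

\bibitem{Pu} P. M. Pu, \textit{Some inequalities in certain nonorientable Riemannian manifolds,} Pacific J. Math. 2 (1952).

\bibitem{RS} J. Rosenberg and S. Stolz, \textit{Metrics of positive scalar curvature and connections with surgery,} Ann. of Math. Stud. 149 (2001).

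\bibitem{Rustamov} R. Rustamov, \textit{Surgery formula for the renormalized Euler characteristic of Heegaard Floer homology,} arXiv:math/0409294.

\bibitem{Turaev} V. Turaev, \textit{Torsions of 3-dimensional manifolds,} Birkh\"auser, 2002.

\bibitem{Zhu} J. Zhu, \textit{Rigidity of area-minimizing 2-spheres in $n$-manifolds with positive scalar curvature,} Proc. Amer. Math. Soc. 148 (2020).

\end{thebibliography}

\end{document}
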